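\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}^b}
\newcommand{\TX}{\widetilde{X}}
\newcommand{\TY}{\widetilde{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
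\newtheorem{corollary}[theorem]{Corollary}

\title[Cubic and $V_{14}$ threefolds]
{A short proof of Kuznetsov's equivalence for cubic and $V_{14}$ threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A five-dimensional space $A$ of skew-forms on a six-dimensional space $V$
gives rise to two varieties. The planes in $V$ isotropic for all forms in $A$
make up a linear section $X$ of $\Gr(2,V)$. When $X$ is a smooth threefold,
it is called a $V_{14}$ threefold. The degenerate forms make up a cubic
$Y\subset\PP(A)$, the Pfaffian cubic of $X$.

Fano discovered that a $V_{14}$ threefold is birational to a cubic, and
Iliev and Markushevich \cite{IM} connected this fact with instanton bundles.
Kuznetsov found its categorical counterpart. Let $\CU$ be the tautological
bundle on $X$, and put
$$
\CA_X={}^\perp\langle\CO_X,\CU^*\rangle\subset\D(X),\qquad
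\CA_Y=\langle\CO_Y,\CO_Y(1)\rangle^\perp\subset\D(Y).
$$
The main theorem of \cite{K1} says that $\CA_X$ and $\CA_Y$ are equivalent
for every smooth $V_{14}$ threefold $X$.

We know of two proofs. The later one \cite{K2} deduces the theorem from
homological projective duality between $\Gr(2,6)$ and a noncommutative
resolution of the Pfaffian hypersurface. The original one uses the diagram
$$
\xymatrix@R=14pt{
&& W \ar[dl]_{\eta} \ar[dr]^{\xi} \\
Y & \TY \ar[l]_{p_Y} \ar[dr]_{\psi} && \TX \ar[dl]^{\phi} \ar[r]^{p_X} & X \\
&& \PP(V)
}\eqno{(*)}
$$
in which $p_Y$ and $p_X$ are $\PP^1$-bundles and the square is Cartesian.
It shows that $\TY$ and $\TX$ differ by a flop, and applies Bridgeland's
theorem \cite{Br} to see that $\Theta=\xi_*\eta^*$ is an equivalence.
It then matches two semiorthogonal decompositions by eight rounds of
mutations and a computation with convolutions of kernels. This relies on the
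stability of an instanton bundle and on the cohomology of its symmetric square.

Our proof keeps the diagram $(*)$ and uses none of these tools. It also gives
a simpler functor. We show that plain pullback and pushforward along $W$,
$$
\Phi={p_X}_*\,\xi_*\,\eta^*p_Y^*:\D(Y)\to\D(X),
$$
is fully faithful on $\CA_Y$, and that
$\D(X)=\langle\Phi(\CA_Y),\CU,\CO_X\rangle$.

The idea is to view $\Theta$ as a $2\times2$ matrix of functors from $\D(Y)$
to $\D(X)$. One off-diagonal entry sends $\CA_Y$ into $\langle\CO_X\rangle$.
Thus the matrix is triangular up to exceptional objects, and its diagonal
entry $\Phi$ should be invertible up to exceptional objects.
Lemma~\ref{key} makes this precise by means of a single exact triangle.
The invertibility of $\Theta$ itself comes down to the fact that a nonzero
endomorphism of a line bundle is an isomorphism.

Several ingredients are borrowed. The variety $W$, the first of its two
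Koszul resolutions, the sequence \eqref{four} and Lemma~\ref{smooth} come
from \cite{K1}, and we prove them again here. Lemma~\ref{span} is a case of a
generation argument of Van den Bergh \cite{VdB}, and testing a flop functor on
line bundles goes back to Bondal and Orlov \cite{BO}. Proposition~\ref{theta}
is in \cite{K1}, and is also a case of a theorem of Jiang and Leung \cite{JL}.
Ideal sheaves of incidence correspondences like $W$ are used as kernels for
other Pfaffians in \cite{BC}, and are proposed in \cite{ST}. Our contribution
is the direct argument of Section~3, above all Lemma~\ref{key} and its use in
Steps 2 and~3. The results on derived categories that we quote are the general
facts listed at the start of that section.

Section~2 contains the geometry: a dimension count, two Koszul complexes and
one exact sequence. Section~3 contains the proof of the theorem.

\subsection*{Notation}
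The field $\kk$ is algebraically closed. Its characteristic, assumed to be
zero in \cite{K1}, plays no role here. (In positive characteristic too, all
prime Fano threefolds of genus $8$ are linear sections of $\Gr(2,6)$,
see \cite{KT}.) Skew means alternating, and functors between derived
categories are derived. We often omit pullbacks from the notation.
\begin{itemize}\renewcommand{\labelitemi}{-}
\item $V=\kk^6$, and $A\subset\Lambda^2V^*$ is a subspace of dimension $5$;
\item $X=\Gr(2,V)\cap\PP(A^\perp)$ is the scheme-theoretic intersection,
assumed to be a smooth threefold;
\item $Y=\{a\in\PP(A)\mid\Pf(a)=0\}$;
\item $x$, $y$, $e$ are the hyperplane classes of $\Gr(2,V)$, $\PP(A)$,
$\PP(V)$, so that $\det\CU\cong\CO_X(-x)\cong\omega_X$;
\item $\PP_S(\CV)$ is the bundle of lines in a vector bundle $\CV$ on $S$.
\end{itemize}
If $\CV$ has rank $r$, and $\CO(-h)$ is the tautological line bundle of
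$\pi:\PP_S(\CV)\to S$, then
\begin{equation}\label{proj}
\begin{gathered}
\pi_*\CO(h)=\CV^*,\qquad \pi_*\CO=\CO,\qquad
\pi_*\CO(-ih)=0\quad(0<i<r),\\
\pi_*\CO(-rh)=\det\CV[1-r],\qquad
\pi_*\CO(-(r+1)h)=\CV\otimes\det\CV[1-r].
\end{gathered}
\end{equation}

\section{Geometry}

\subsection*{The Pfaffian cubic}

\begin{lemma}\label{smooth}
$(i)$ If $0\ne a\in A$ and $U\in X$, then $U\not\subset\Ker a$.

$(ii)$ For every $a\in Y$ we have $\dim\Ker a=2$.

$(iii)$ $Y$ is a smooth cubic threefold. It contains no plane.
\end{lemma}
\begin{proof}
$(i)$ Let $u_1,u_2$ be a basis of $U$. The differential at $U$ of the
equation $a$ sends $t\in\Hom(U,V/U)$ to $a(tu_1,u_2)+a(u_1,tu_2)$, so it
vanishes if $U\subset\Ker a$. But $X$ is smooth of codimension $5$, so its
five equations have independent differentials.

$(ii)$ Otherwise $\dim\Ker a=4$. The equation $a$ vanishes on the fourfold
$\Gr(2,\Ker a)$, and the other four equations of $X$ have a common zero on it.
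This contradicts $(i)$.

$(iii)$ At a form $a$ of rank $4$ the differential of $\Pf$ is a nonzero
multiple of $b\mapsto b|_{\Ker a}$. It does not vanish on $A$, since
$\Ker a\notin X$ by $(i)$. Finally, a cubic threefold containing a plane has
an equation $l_1q_1+l_2q_2$ with $l_1,l_2$ linear, and is singular at the
common zeros of $l_1,l_2,q_1,q_2$.
\end{proof}

The kernels of the forms give a subbundle $\CK\subset V\otimes\CO_Y$ of
rank~$2$. The quotient $V/\CK$ carries a nondegenerate skew-form with values
in $\CO(y)$. Its Pfaffian is an isomorphism $\det(V/\CK)\cong\CO(2y)$, so
$\det\CK\cong\CO(-2y)$. On $\PP(A)$ we have an exact sequence
\begin{equation}\label{coker}
0\to V\otimes\CO(-y)\xrightarrow{\ a\ }V^*\otimes\CO\to\CK^*\to0.
\end{equation}
Indeed, the matrix $\Pf(a)\,a^{-1}$ has polynomial entries. So the cokernel is
annihilated by $\Pf(a)$ and equals its restriction to $Y$, which is $\CK^*$.

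\subsection*{The two $\PP^1$-bundles}

Put $\TX=\PP_X(\CU)$ and $\TY=\PP_Y(\CK)$. On both of them the tautological
line bundle is $\CO(-e)$. By \eqref{coker}, the subscheme
$\TY\subset\PP(A)\times\PP(V)$ is defined by the equations $a(v,-)=0$.
By \eqref{proj} and \eqref{coker},
\begin{equation}\label{van}
\begin{aligned}
H^\bullet(\TY,\CO(e-y))&=H^\bullet(Y,\CK^*(-y))=0,\\
H^\bullet(\TY,\CO(y-2e))&=H^{\bullet-1}(Y,\CO(-y))=0.
\end{aligned}
\end{equation}
Let $\phi:\TX\to\PP(V)$ and $\psi:\TY\to\PP(V)$ be the natural maps, and let
$$
W=\TY\times_{\PP(V)}\TX=\{(a,v,U)\mid v\in U,\ U\in X,\ a(v,-)=0\}.
$$
This defines the diagram $(*)$.

\begin{lemma}\label{dim}
The fibers of $\phi$ and $\psi$ have dimension at most $1$, and $\dim W=4$.
\end{lemma}
\begin{proof}
For $v\in\PP(V)$ consider the pairing $(a,w)\mapsto a(v,w)$ between the
five-dimensional spaces $A$ and $V/\kk v$. The fibers $\psi^{-1}(v)$ and
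$\phi^{-1}(v)$ are the projectivizations of its two kernels, so they are
projective spaces of equal dimension. This dimension is at most $1$, because
$Y$ contains no plane.

The determinant of the pairing is a section of $\CO_{\PP(V)}(4e)$. Its zero
set is $\psi(\TY)$, which therefore has dimension at least $4$. As $\TY$ is an
irreducible fourfold, the one-dimensional fibers of $\psi$ fill a closed
subset of dimension at most $3$. The fibers of $\eta:W\to\TY$ are lines over
this subset and points elsewhere. Hence $\dim W=4$.
\end{proof}

\subsection*{The fiber product}

\begin{proposition}\label{push}
The derived pushforwards from $W$ satisfy
$$
\begin{gathered}
\xi_*\CO\cong\CO,\qquad \xi_*\CO(-y)\cong\CO(x-4e),\qquad
\xi_*\CO(y)\cong\Cone\big((V/\CU)(-e)\to A^*\otimes\CO\big),\\
\eta_*\CO\cong\CO,\qquad \eta_*\CO(-x)\cong\CO(y-4e).
\end{gathered}
$$
\end{proposition}
\begin{proof}
Let $\CV$ and $\CN$ be bundles of ranks $5$ and $4$ on a smooth variety $S$.
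Suppose that the zero scheme $Z\subset\PP_S(\CV)$ of a section of $\CN(h)$
has codimension $4$. Then $\CO_Z$ has a Koszul resolution with terms
$\Lambda^i\CN^*\otimes\CO(-ih)$, $0\le i\le4$, and \eqref{proj} gives
$$
\pi_*\CO_Z\cong\CO,\qquad
\pi_*\CO_Z(-h)\cong\det\CV\otimes\det\CN^*,\qquad
\pi_*\CO_Z(h)\cong\Cone(\CN^*\to\CV^*).
$$
We present $W$ as such a zero scheme in two ways. In both cases the
codimension is $4$ by Lemma~\ref{dim}.

In $\PP(A)\times\TX$ the scheme $W$ is defined by the vanishing of the linear
form $a(v,-)$. This form is automatically zero on $U$. So we take
$$
S=\TX,\qquad \CV=A\otimes\CO,\qquad h=y,\qquad \CN^*=(V/\CU)(-e).
$$
Here $\det\CV\otimes\det\CN^*\cong\CO(x-4e)$, and we get the first line.

The bundle $\PP_{\TY}(V/\CO(-e))$ parameterizes triples $(a,v,U)$ with
$(a,v)\in\TY$ and $U$ any plane containing $v$. Its tautological line bundle
is $\CU/\CO(-e)\cong\CO(e-x)$. In it $W$ is defined by the vanishing of the
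section $b\mapsto b|_U$ of $A^*\otimes\CO(x)$. This section is automatically
zero on $b=a$. So we take
$$
S=\TY,\qquad \CV=V/\CO(-e),\qquad h=x-e,\qquad \CN^*=(A/\CO(-y))(-e).
$$
Here $\det\CV\otimes\det\CN^*\cong\CO(y-3e)$, and we get the second line.
\end{proof}

Let $j:W\to Y\times X$ be the projection.

\begin{proposition}\label{res}
The map $j$ is a closed embedding, and there is an exact sequence
\begin{equation}\label{four}
0\to\CK(-y)\boxtimes\CO_X\xrightarrow{\ \alpha\ }
\CO_Y(-y)\boxtimes V/\CU\xrightarrow{\ \beta\ }
\CO_Y\boxtimes\CU^*\to j_*\CO_W(e)\to0.
\end{equation}
\end{proposition}
\begin{proof}
At a point $(a,U)$, let $\alpha$ be the natural map $\Ker a\to V/U$ and let
$\beta(w)=a(w,-)|_U$. Then $\beta\alpha=0$. Outside $j(W)$ we have
$U\cap\Ker a=0$, so $\alpha$ and the transpose of $\beta$ are injective on
fibers. Since the ranks are $2,4,2$, the map
$\CK(-y)\boxtimes\CO_X\to\Ker\beta$ is an isomorphism outside $j(W)$.
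Both sheaves are reflexive, and $j(W)$ has codimension at least $2$ by
Lemma~\ref{dim}. So this map is an isomorphism everywhere.

Put $\CF=\Coker\beta$. The subscheme $\Proj\Sym\CF\subset Y\times\TX$ is
defined by $a(-,v)=0$. Thus it is $W$, and its twisting sheaf is $\CO_W(e)$.
By Lemma~\ref{smooth}$(i)$ the map $\beta$ is nonzero at every point, so $\CF$
is locally of the form $\CO/I$. For such a sheaf $\Proj\Sym\CF$ is the closed
subscheme defined by $I$, and $\CF$ is the direct image of the twisting sheaf.
\end{proof}

\section{Derived categories}

\subsection*{Preliminaries}

We write $\Hom^\bullet(F,G)=\bigoplus_n\Hom(F,G[n])$. For a class of objects
$\CC$, the orthogonals $\CC^\perp$ and ${}^\perp\CC$ are defined by
$\Hom^\bullet(\CC,-)=0$ and $\Hom^\bullet(-,\CC)=0$ respectively.
In a semiorthogonal sequence there are no morphisms from right to left.
A full triangulated subcategory is admissible if its embedding has both
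adjoints. Besides Serre duality, we use three general facts about derived
categories of smooth projective varieties.

\begin{enumerate}
\item[(F1)] \cite{B,BK} The subcategory generated by an exceptional collection
is admissible, and so are its orthogonals. A semiorthogonal sequence of
admissible subcategories generates an admissible subcategory. An admissible
$\CC$ gives semiorthogonal decompositions $\langle\CC^\perp,\CC\rangle$ and
$\langle\CC,{}^\perp\CC\rangle$ of the whole category.
\item[(F2)] \cite{BO} A kernel functor has a left and a right adjoint.
\item[(F3)] \cite{Or} If $\CV$ has rank $2$, then $\pi^*$ is fully faithful and
$\D(\PP_S(\CV))=\langle\D(S)(nh),\D(S)((n+1)h)\rangle$ for all $n\in\ZZ$.
\end{enumerate}

\subsection*{The equivalence}

The pair $(\CO,\CO(y))$ on the cubic $Y$ is exceptional. Since
$\omega_Y\cong\CO(-2y)$, Serre duality gives
$\CO(y)^\perp={}^\perp\CO(-y)$. Hence
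\begin{equation}\label{sody}
\D(Y)=\langle\CA_Y,\CO,\CO(y)\rangle=\langle\CO(-y),\CA_Y,\CO\rangle.
\end{equation}
We regard $\D(Y)$ as a subcategory of $\D(\TY)$ via $p_Y^*$, and put
$$
\Theta=\xi_*\eta^*:\D(\TY)\to\D(\TX),\qquad
\Psi={p_X}_*\Theta:\D(\TY)\to\D(X),\qquad
\Phi=\Psi|_{\D(Y)}.
$$
All three are kernel functors, with kernels the direct images of $\CO_W$.

\begin{theorem}\label{main}
The functor $\Phi$ is fully faithful on $\CA_Y$, the pair $(\CU,\CO_X)$ is
exceptional, and there is a semiorthogonal decomposition
$$
\D(X)=\langle\Phi(\CA_Y),\CU,\CO_X\rangle.
$$
\end{theorem}

Thus $\Phi$ identifies $\CA_Y$ with $\langle\CU,\CO_X\rangle^\perp$, which is
the definition of $\CA_X$ adopted in \cite{K3}. The passage to the definition
in \cite{K1} is formal.

\begin{corollary}
The categories $\CA_Y$ and $\CA_X={}^\perp\langle\CO_X,\CU^*\rangle$ are
equivalent.
\end{corollary}
\begin{proof}
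By Serre duality the twist by $\CO(x)$ takes
$\CO_X^\perp=\langle\Phi(\CA_Y),\CU\rangle$ onto ${}^\perp\CO_X$.
Since $\CU(x)\cong\CU^*$, we get
$$
\langle\Phi(\CA_Y)(x),\CU^*\rangle={}^\perp\CO_X=\langle\CU^*,\CA_X\rangle.
$$
So $\Phi(\CA_Y)(x)$ and $\CA_X$ are both equivalent to the quotient
${}^\perp\CO_X/\langle\CU^*\rangle$. Explicitly, $G\in\CA_Y$ goes to
$\Cone\big(F\to\Hom^\bullet(F,\CU^*)^*\otimes\CU^*\big)[-1]$, where
$F=\Phi(G)(x)$.
\end{proof}

We prove Theorem~\ref{main} in three steps.
\begin{description}
\item[Step 1] We test $\Theta$ on line bundles and find that it is an
equivalence.
\item[Step 2] We give a criterion for $\Psi$ to be bijective on morphisms.
It yields full faithfulness and semiorthogonality.
\item[Step 3] We show that $\Phi(\CA_Y)$, $\CU$ and $\CO_X$ generate $\D(X)$.
\end{description}

\subsection*{Step 1}

Consider the sets of line bundles
$$
\Sigma_Y=\{\CO(ne),\ \CO(ne-y)\}_{n\in\ZZ}\ \text{ on }\TY,\qquad
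\Sigma_X=\{\CO(ne),\ \CO(ne+x)\}_{n\in\ZZ}\ \text{ on }\TX.
$$

\begin{lemma}\label{span}
We have $\Sigma_Y^\perp=0$ and $\Sigma_X^\perp=0$.
\end{lemma}
\begin{proof}
Recall that a bounded complex on a projective variety is zero if its twists by
all powers of an ample line bundle have no hypercohomology. So for
$T\in\Sigma_Y^\perp$ we have $\psi_*T=\psi_*(T(y))=0$.

Fix $v\in\PP(V)$. By Lemma~\ref{dim}, two general sections of $\CO(y)$ have no
common zero on $\psi^{-1}(v)$, hence none over a neighborhood of $v$. Over
this neighborhood they give exact sequences
$$
0\to\CO((m-1)y)\to\CO(my)^{\oplus2}\to\CO((m+1)y)\to0.
$$
By induction in both directions, $\psi_*(T(my))$ vanishes near $v$ for all
$m\in\ZZ$. As $v$ is arbitrary, $H^\bullet(\TY,T(my+me))=0$ for all $m$.
Since $y+e$ is ample, $T=0$. The same argument works on $\TX$ with $x$ in place
of $y$, starting from $\phi_*T=\phi_*(T(-x))=0$.
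\end{proof}

By the projection formula $\Theta$ commutes with the twist by $\CO(e)$.
So Proposition~\ref{push} gives
\begin{equation}\label{lines}
\Theta(\CO(ne))\cong\CO(ne),\qquad \Theta(\CO(ne-y))\cong\CO((n-4)e+x).
\end{equation}

\begin{proposition}\label{theta}
The functor $\Theta$ is an equivalence.
\end{proposition}
\begin{proof}
Let $\Theta^*$ and $\Theta^!$ be the left and right adjoints, and let
$F^\vee$ denote the derived dual. We have
$$
\Hom^\bullet(F,\Theta T)=H^\bullet(W,\xi^*F^\vee\otimes\eta^*T)
=H^\bullet(\TY,(\eta_*\xi^*F^\vee)\otimes T),
$$
so $\Theta^*F\cong(\eta_*\xi^*F^\vee)^\vee$. By \eqref{lines} and the second
line of Proposition~\ref{push}, it follows that $\Theta^*\Theta L\cong L$ for
every $L\in\Sigma_Y$.

The counit $\Theta^*\Theta L\to L$ corresponds to the identity of
$\Theta L\ne0$. It is thus a nonzero endomorphism of a line bundle on a
projective variety, hence an isomorphism. This means that
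$$
\Hom^\bullet(L,T)\to\Hom^\bullet(\Theta L,\Theta T)
=\Hom^\bullet(L,\Theta^!\Theta T)
$$
is bijective for all $T\in\D(\TY)$ and $L\in\Sigma_Y$. So the cone of the unit
$T\to\Theta^!\Theta T$ lies in $\Sigma_Y^\perp=0$, and $\Theta$ is fully
faithful. Its image is admissible and contains $\Sigma_X$ by \eqref{lines}.
Since $\Sigma_X^\perp=0$, the image is all of $\D(\TX)$.
\end{proof}

\subsection*{Step 2}

We first record some values of $\Psi$. From \eqref{lines},
Proposition~\ref{push} and \eqref{proj} we get
\begin{equation}\label{values}
\begin{aligned}
\Psi(\CO)&\cong\CO_X, &\qquad
\Psi(\CO(e-y))&\cong{p_X}_*\CO(x-3e)\cong\CU[-1],\\
\Psi(\CO(y))&\cong A^*\otimes\CO_X, &
\Psi(\CO(2e-y))&\cong{p_X}_*\CO(x-2e)\cong\CO_X[-1].
\end{aligned}
\end{equation}
The functor $G\mapsto\Psi(G(e))$ on $\D(Y)$ has kernel $j_*\CO_W(e)$. The three
terms of the resolution \eqref{four}, viewed as kernels, send $G$ to
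$$
H^\bullet(Y,G\otimes\CK(-y))\otimes\CO_X,\qquad
H^\bullet(Y,G(-y))\otimes V/\CU,\qquad
H^\bullet(Y,G)\otimes\CU^*.
$$
For $G\in\CA_Y$ the last two vanish by definition. Hence
\begin{equation}\label{corner}
\Psi(\CA_Y(e))\subset\langle\CO_X\rangle.
\end{equation}

\begin{lemma}\label{key}
Let $B,C\in\D(\TY)$ satisfy
$$
\text{\rm(a)}\quad \Hom^\bullet(B,\CO(-e))=0,\qquad\qquad
\text{\rm(b)}\quad \Psi(C(e))\in\langle\CO_X\rangle.
$$
Then $\Psi:\Hom^\bullet(B,C)\to\Hom^\bullet(\Psi B,\Psi C)$ is bijective.
\end{lemma}
\begin{proof}
By (F3), the counit $p_X^*{p_X}_*\Theta B\to\Theta B$ fits into an exact
triangle
$$
p_X^*\Psi B\to\Theta B\to(p_X^*N)(-e),\qquad N\in\D(X).
$$
Apply $\Hom^\bullet(-,\CO(-e))$. The first term gives zero because
${p_X}_*\CO(-e)=0$. The second gives zero by (a), because $\Theta$ is an
equivalence taking $\CO(-e)$ to $\CO(-e)$. Therefore
$\Hom^\bullet(N,\CO_X)=0$. Now (b) implies
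$$
\Hom^\bullet((p_X^*N)(-e),\Theta C)=\Hom^\bullet(N,\Psi(C(e)))=0.
$$
Applying $\Hom^\bullet(-,\Theta C)$ to the triangle, we obtain
$$
\Hom^\bullet(B,C)\cong\Hom^\bullet(\Theta B,\Theta C)
\cong\Hom^\bullet(p_X^*\Psi B,\Theta C)\cong\Hom^\bullet(\Psi B,\Psi C).
$$
The composition is the map induced by $\Psi$.
\end{proof}

Condition (a) holds for all $B\in\D(Y)$ by (F3), and for $B=\CO(e-y)$ by
\eqref{van}. Condition (b) holds for all $C\in\CA_Y$ by \eqref{corner}, and
for $C=\CO(e-y)$ by \eqref{values}. So for $G,G'\in\CA_Y$ the lemma and
\eqref{values} give
\begin{align*}
\Hom^\bullet(\Phi G',\Phi G)&\cong\Hom^\bullet(G',G),\\
\Hom^\bullet(\CO_X,\Phi G)&\cong\Hom^\bullet(\CO,G)=0
 &&\text{by definition of }\CA_Y,\\
\Hom^\bullet(\CU[-1],\Phi G)&\cong\Hom^\bullet(\CO(e-y),G)=0
 &&\text{by (F3)},\\
\Hom^\bullet(\CO_X,\CU[-1])&\cong H^\bullet(\TY,\CO(e-y))=0
 &&\text{by \eqref{van}},\\
\Hom^\bullet(\CU,\CU)&\cong H^\bullet(\TY,\CO)=\kk.
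\end{align*}
Also $H^\bullet(X,\CO)=H^\bullet(\TX,\CO)\cong H^\bullet(\TY,\CO)=\kk$, since
$\Theta(\CO)\cong\CO$. Thus $\Phi$ is fully faithful on $\CA_Y$, the pair
$(\CU,\CO_X)$ is exceptional, and the sequence $\Phi(\CA_Y),\CU,\CO_X$ is
semiorthogonal.

\subsection*{Step 3}

By (F1) and (F2), the subcategory $\CC=\langle\Phi(\CA_Y),\CU,\CO_X\rangle$ is
admissible. It remains to show that any $F\in{}^\perp\CC$ is zero.

From (F3) and the two decompositions \eqref{sody} we get
$$
\D(\TY)=\langle\D(Y),\D(Y)(e)\rangle
=\langle\CA_Y,\ \CO,\ \CO(y),\ \CO(e-y),\ \CA_Y(e),\ \CO(e)\rangle.
$$
By \eqref{values} and \eqref{corner}, the functor $\Psi$ takes the first five
components into $\CC$. Put $T=\Theta^{-1}(p_X^*F)$. For every $B\in\D(\TY)$ we
have
$$
\Hom^\bullet(T,B)=\Hom^\bullet(p_X^*F,\Theta B)=\Hom^\bullet(F,\Psi B).
$$
So $T$ is left orthogonal to the first five components and lies in the sixth.
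That is, $T\cong M\otimes\CO(e)$ for a graded vector space $M$.
By \eqref{lines} we get $p_X^*F\cong M\otimes\CO(e)$, and hence
$$
M\otimes\CO_X\cong{p_X}_*\big((p_X^*F)(-e)\big)=0.
$$
Thus $M=0$ and $F=0$. Theorem~\ref{main} is proved. \qed

\end{document}
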